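\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{caveat*}{Caveat}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\girth}{\mathrm{girth}}

\title{Floer homology in symmetric products and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the hyperbolic volume of the mapping torus of a diffeomorphism of a surface with one boundary component can be computed from dimensions of Floer homology groups. The groups are morphism spaces between product Lagrangians in the partially wrapped Fukaya categories of symmetric products of finite covers of the surface. We give two exact formulas, both valid along every residual tower. Both involve the constant $1/3\pi$, twice the one that governs $L^2$-torsion, because locally these dimensions are squares of determinants. We also show that the total dimension grows at least at the rate $\vol/6\pi$. Its exact growth rate is left open.
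\end{abstract}

\maketitle

\section{Introduction}

Auroux \cite{Au,AuICM} identified the algebras of bordered Heegaard-Floer homology with morphism spaces between products of arcs in the symmetric products $\Sym^k(F)$ of a surface. A diffeomorphism $\varphi$ of $F$ acts on these Lagrangians, and one would like to know which geometric quantities are measured by the resulting Floer groups. For $k=1$ the dimensions are geometric intersection numbers, and their growth under iteration is the dilatation of $\varphi$ \cite{LOT}. Our purpose is to show that all values of $k$ together, on the finite covers of $F$, compute the hyperbolic volume of the mapping torus.

\subsection{Product Lagrangians in finite covers}\label{ss:setup}

Let $F$ be a compact oriented surface of genus $g\ge1$ with one boundary component, let $z\in\partial F$, and set $r=2g$. Choose disjoint properly embedded arcs $\alpha_1,\dots,\alpha_r$ which avoid $z$ and cut $F$ into a disc. The group $\Pi=\pi_1(F,z)$ is free on the dual generators $x_1,\dots,x_r$. Let $\tilde\alpha_i$ be the partially wrapped arcs of \cite[\S4]{Au}: the end points are slid along $\partial F$, past those of all the $\alpha_j$, until they lie just before $z$.

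Let $\varphi$ be a diffeomorphism of $F$ which is the identity near $\partial F$, and let $M_\varphi$ be its mapping torus. We write $\vol(M_\varphi)$ for the sum of the volumes of its hyperbolic pieces. For example, $M_\varphi$ can be the complement of any nontrivial fibered knot. Given $m\ge1$, set $\beta_i=\varphi^m(\tilde\alpha_i)$, taken transverse to the $\alpha_j$, and orient all the arcs. Let $\ell\ge1$ be an upper bound for the number of points in which one $\beta_i$ meets $\bigcup\alpha_j$.

Let $N$ be a normal subgroup of $\Pi$ of finite index $n$, with quotient $Q$ and associated cover $F_N$. The {\it girth} of $N$ is the least word length of a nontrivial element of $N$. Below, $\lim_N$ denotes a limit along any sequence of such subgroups whose girth tends to infinity, for instance along any residual tower.

The preimage of $\bigcup\alpha_j$ cuts $F_N$ into $n$ discs, which we call {\it sheets} and index by $Q$. The lifts of the $\beta_i$ are indexed by $I=Q\times\{1,\dots,r\}$, according to the sheet in which they start. The lifts of the $\alpha_j$ are also indexed by $I$: the lift $(q,j)$ lies between the sheets $q$ and $qx_j$. Subsets $s,u\subset I$ with $k$ elements give product Lagrangians $\beta_s,\alpha_u\subset\Sym^k(F_N)$. Their Floer homology $HF(\beta_s,\alpha_u)$, taken over $\Z_2$, is the cohomology of a morphism space in the partially wrapped Fukaya category of \cite{AuICM}, with marked points at the preimages of $z$. We only use the dimensions of these groups. Set
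$$Z(s)=\sum_{|u|=|s|}\dim HF(\beta_s,\alpha_u),\qquad
Z_{m,N}(t)=\sum_{s\subset I}Z(s)\,t^{|s|}.$$
The coefficient of $t^k$ is thus the total dimension of Floer homology in $\Sym^k(F_N)$.

\subsection{Two formulas for the volume}

\begin{thm}\label{thm:volume}
For every $m$ there is $t_0>0$ such that the limit
$$f_m(t)=\lim_N\frac1n\log Z_{m,N}(t)$$
exists for all complex $t$ with $|t|<t_0$. It does not depend on the sequence of covers, and it extends holomorphically to $\C\setminus(-\infty,-t_0]$. Moreover,
$$\lim_{m\to\infty}\frac{f_m(1)}{m}=\frac{\vol(M_\varphi)}{3\pi}.$$
\end{thm}

The second formula involves no analytic continuation. It describes the factor by which the total dimension increases when one more sheet is allowed to contribute its arcs. For $W\subset Q$, let
$$Z_{m,N}[W]=\sum_{s\subset W\times\{1,\dots,r\}}Z(s).$$
Given a subset $V\subset Q$ containing the identity $e$, order $V$ uniformly at random, let $W$ be the set of elements that precede $e$, and define
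$$\kappa_{m,N}(V)=\mathbb{E}\,\log\frac{Z_{m,N}[W\cup\{e\}]}{Z_{m,N}[W]}.$$
Denote by $B_R\subset Q$ the ball of radius $R$ in the word metric.

\begin{thm}\label{thm:ratio}
For fixed $m$ and $R$, the number $\kappa_{m,N}(B_R)$ takes the same value $\kappa_m(R)$ for all $N$ of sufficiently large girth, and $\kappa_m(R)\to f_m(1)$ as $R\to\infty$. Hence
$$\vol(M_\varphi)=3\pi\lim_{m\to\infty}\ \lim_{R\to\infty}\frac{\kappa_m(R)}{m}.$$
\end{thm}

\subsection{Floer homology and Gram determinants}

Let $J_N$ be the $I\times I$ matrix of algebraic intersection numbers between the lifts of the $\beta_i$ (rows) and those of the $\alpha_j$ (columns). The Euler characteristic of $HF(\beta_s,\alpha_u)$ is a minor of $J_N$, up to sign. Both formulas come from the fact that, in a range of values of $k$ which grows with the girth, the dimension is the {\it square} of that minor.

\begin{thm}\label{thm:gram}
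If $k\ell<\girth(N)$, then $t^k$ has the same coefficient in $Z_{m,N}(t)$ and in $\det(1+tJ_NJ_N^T)$.
\end{thm}

When all values of $k$ are counted with equal weight, we obtain an inequality.

\begin{thm}\label{thm:lower}
Along every sequence of covers with girth tending to infinity,
$$\liminf_{m\to\infty}\ \liminf_N\ \frac{\log Z_{m,N}(1)}{mn}\ \ge\ \frac{\vol(M_\varphi)}{6\pi}.$$
\end{thm}

\begin{caveat*}
These results fall short of the most natural ``volume conjecture'' in this setting, which would say that the left-hand side of Theorem \ref{thm:lower} equals $\vol(M_\varphi)/3\pi$. One has $\frac1n\log Z_{m,N}(1)=\kappa_{m,N}(Q)$, so that statement would follow if the limits over $N$ and $R$ in Theorem \ref{thm:ratio} could be exchanged. We do not know whether they can. We also make no claim about $\widehat{HF}$ of closed 3-manifolds.
\end{caveat*}

\subsection{Earlier work}

The link with volume is the computation of $L^2$-torsion by L\"uck and Schick \cite{LS}. It underlies the conjectures of Bergeron--Venkatesh, L\^e and L\"uck that torsion homology grows in covers at the rate $\vol/6\pi$; see \cite{BV,Le}. That question is sensitive to small eigenvalues and to the choice of tower, as the examples of Guo \cite{Guo} and Kammeyer \cite{Kam} illustrate. The operators that arise here are bounded below by $1$, which is why every tower gives the same answer. Liu \cite{Liu} relates volume to the number of generators of a Heegaard diagram by inequalities. We know of no earlier exact formula for the volume in terms of dimensions of Floer groups.

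The Floer-theoretic input is Juh\'asz's sutured Floer homology \cite{Ju} and its Euler characteristic \cite{FJR}. The case of a disc is studied from other points of view in \cite{Ma,DJL}. A model for the factor of $2$ is the theory of matchings in graphs of large girth \cite{ACFK}. Random orders are a standard device in entropy theory, going back to Kieffer \cite{Ki}.

\section{Floer homology for products of arcs}\label{s:arcs}

Let $\Sigma$ be a compact oriented surface without closed components. Let $b=(b_1,\dots,b_k)$ and $a=(a_1,\dots,a_k)$ be two tuples of disjoint properly embedded oriented arcs, transverse to each other and with no common end points. We write $HF(b,a)$ for the Floer homology of their products in $\Sym^k(\Sigma)$, with the convention that it equals $\Z_2$ if $k=0$.

This group is a sutured Floer homology group. For each of the $2k$ arcs, attach a band to $\Sigma$ at its two end points, keeping the surface oriented, and close up the arc along the core of the band. The result is a balanced sutured Heegaard diagram: the curves in each family are homologically independent, since each runs once over its own band. It has the same generators as the diagram of arcs. In both theories, holomorphic strips have multiplicity zero in the regions that touch the boundary, and the bands lie in such regions. The two complexes therefore coincide.

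Each 2-handle cancels the corresponding band, so the underlying 3-manifold is $\Sigma\times[0,1]$. In particular its second homology vanishes, and the diagram is admissible. Thus
\begin{equation}\label{eq:sfh}
HF(b,a)=SFH(\Sigma\times[0,1],\gamma)
\end{equation}
for a system of sutures $\gamma$ determined by the arcs.

\begin{lem}\label{l:arcs}
Let $d=\det(b_i\cdot a_j)$.
\begin{enumerate}
\item $\dim HF(b,a)\ge|d|$, and $\dim HF(b,a)\equiv d\pmod 2$.
\item $HF(b,a)$ does not change if $\Sigma$ is cut along a properly embedded arc disjoint from $a$ and $b$. For a disjoint union of surfaces it is the tensor product over the components. Here a component with unequal numbers of $a$-arcs and $b$-arcs contributes $0$.
\item If $\Sigma$ is a disjoint union of discs, then $\dim HF(b,a)=d^2\in\{0,1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The generators, counted with their intersection signs, are the terms in the expansion of $d$. So the Euler characteristic is $\pm d$, which gives (1).

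An arc as in (2) gives a product disc in the sutured manifold, and decomposing along it preserves $SFH$ \cite[Lemma 9.13]{Ju}. The statement about disjoint unions is the K\"unneth formula. If some component carries unequal numbers of arcs, there are no generators.

For (3), both sides are multiplicative, so we may assume that $\Sigma$ is one disc. The sutured manifold in \eqref{eq:sfh} is then a ball. If $\gamma$ is connected, it is a product, and $SFH$ has dimension $1$ \cite[Proposition 9.4]{Ju}. Otherwise some component of the complement of $\gamma$ in the sphere is not a disc, and is therefore compressible. The sutured manifold is then irreducible and not taut, so $SFH=0$ \cite[Proposition 9.18]{Ju}. In either case the dimension is at most $1$, and by (1) it equals $|d|=d^2$.
\end{proof}

\section{Finite covers}\label{s:covers}

In this section and the next, $m$ is fixed and omitted from the notation.

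\subsection{The Fox matrix}\label{ss:fox}

Both ends of $\tilde\alpha_i$ lie next to $z$, so this arc represents an element $w_i\in\Pi$. The $w_i$ form a free basis of $\Pi$, because $F$ retracts onto the union of the $\tilde\alpha_i$ and a short boundary interval containing their end points. The arc $\beta_i$ represents $\varphi^m(w_i)$, and its successive crossings with the $\alpha_j$ spell a word of length at most $\ell$ for this element. Consider the matrix of Fox derivatives
$$J=\Bigl(\frac{\partial\varphi^m(w_i)}{\partial x_j}\Bigr)\in M_r(\Z\Pi),\qquad P=JJ^*.$$
With the orientations of the $\alpha_j$ chosen suitably, the algebraic intersection number of the lifts $\beta_{(q,i)}$ and $\alpha_{(q',j)}$ is the sum of the coefficients in $J_{ij}$ of the elements $h$ with $qh=q'$. In other words, $J_N$ is the image of $J$ in the regular representation of $Q$. Set $P_N=J_NJ_N^T$.

The entries of $J$ are supported on words of length at most $\ell$, and the absolute values of the coefficients in each row add up to at most $\ell$. Hence $P$, acting on $\ell^2(\Pi)^r$, and all the $P_N$ have their spectra in $[0,(r\ell)^2]$.

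Let $\tr_\Pi$ be the von Neumann trace, normalized by $\tr_\Pi(1)=r$. On $M_r(\C\Pi)$ it is the sum of the coefficients of the identity in the diagonal entries. Since $P^j$ is supported on words of length at most $2j\ell$,
\begin{equation}\label{eq:moments}
\tr(P_N^j)=n\,\tr_\Pi(P^j)\qquad\text{if }\girth(N)>2j\ell.
\end{equation}
By polynomial approximation, it follows that
\begin{equation}\label{eq:detlimit}
\lim_N\frac1n\log\det(1+P_N)=\tr_\Pi\log(1+P).
\end{equation}

\subsection{Proof of Theorem \ref{thm:gram}}

The sheets of $F_N$ and the lifts of the $\alpha_j$ are the vertices and the edges of the Cayley graph of $Q$. Each lift of a $\beta_i$ follows a path with at most $\ell$ edges in this graph. For $s\subset I$, let $\Gamma(s)$ be the union of the paths followed by the arcs in $s$. Let $G(s)$ be the principal minor of $P_N$ indexed by $s$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
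G(s)=\sum_{|u|=|s|}\det\bigl((J_N)_{s,u}\bigr)^2.
\end{equation}

\begin{prop}\label{prop:local}
For every $N$:
\begin{enumerate}
\item $G(s)^{1/2}\le Z(s)\le\ell^{|s|}$;
\item if $\Gamma(s)$ and $\Gamma(s')$ have no common vertex, then $Z(s\cup s')=Z(s)Z(s')$;
\item if $\Gamma(s)$ is a forest, then $Z(s)=G(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first inequality follows from Lemma \ref{l:arcs}(1) and \eqref{eq:CB}. For the second, a generator of any of the complexes that contribute to $Z(s)$ consists of one intersection point on each arc of $s$, and these points determine $u$.

If $u$ contains an arc which is not an edge of $\Gamma(s)$, then there are no generators, and the minor $\det (J_N)_{s,u}$ vanishes too. So we need only consider sets $u$ of edges of $\Gamma(s)$. By Lemma \ref{l:arcs}(2), we may then cut $F_N$ along all the lifts of the $\alpha_j$ which are not edges of $\Gamma(s)$, and discard the sheets that contain no arcs. What remains is a surface $\Sigma(s)$ which retracts onto $\Gamma(s)$.

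In the situation of (2), the surface $\Sigma(s\cup s')$ is the disjoint union of $\Sigma(s)$ and $\Sigma(s')$. We apply the K\"unneth formula and sum over $u$.

In the situation of (3), the surface $\Sigma(s)$ is a union of discs. By Lemma \ref{l:arcs}(3), each $\dim HF(\beta_s,\alpha_u)$ equals the corresponding term of \eqref{eq:CB}.
\end{proof}

If $|s|=k$, then $\Gamma(s)$ has at most $k\ell$ edges, while every cycle in the Cayley graph has at least $\girth(N)$ edges. So $Z(s)=G(s)$ as soon as $k\ell<\girth(N)$. Since $\det(1+tP_N)=\sum_sG(s)t^{|s|}$, Theorem \ref{thm:gram} follows. \qed

\section{The limit of large covers}\label{s:limit}

\subsection{A zero-free disc}

Theorem \ref{thm:gram} controls finitely many coefficients of $Z_N(t)$. To pass to the limit at a fixed $t\neq0$, where the relevant values of $k$ are proportional to $n$, we need a uniform bound on the zeros.

\begin{lem}\label{l:zerofree}
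Let $\Delta=r(\ell+1)^2$ and $t_0=1/\bigl(\mathrm{e}^2\Delta(\Delta+2)\ell\bigr)$. For every $N$, the polynomial $Z_N(t)$ has no zeros with $|t|\le t_0$.
\end{lem}

\begin{proof}
Call two elements of $I$ adjacent if the corresponding lifts of the $\beta_i$ meet a common sheet. An arc meets at most $\ell+1$ sheets, and a sheet meets at most $r(\ell+1)$ arcs. So this graph on $I$ has degree at most $\Delta$.

Call a nonempty connected subset of $I$ a polymer. Two polymers are compatible if they are disjoint and no element of one is adjacent to an element of the other. Every subset of $I$ is uniquely a union of pairwise compatible polymers. By Proposition \ref{prop:local}(2),
$$Z_N(t)=\sum_{\{s_1,\dots,s_p\}}\ \prod_{i=1}^p w(s_i),\qquad w(s)=Z(s)\,t^{|s|},$$
where the sum runs over all collections of pairwise compatible polymers.

The criterion of Koteck\'y and Preiss \cite{KP} states that such a sum is nonzero provided that, for every polymer $s$,
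$$\sum_{s'\text{ incompatible with }s}|w(s')|\,\mathrm{e}^{|s'|}\le|s|.$$
A polymer incompatible with $s$ contains one of at most $(\Delta+1)|s|$ elements. In a graph of degree at most $\Delta$, a given vertex lies in at most $(\mathrm{e}\Delta)^j$ connected sets of size $j$. By Proposition \ref{prop:local}(1), the left-hand side is therefore at most
$$(\Delta+1)|s|\sum_{j\ge1}(\mathrm{e}^2\Delta\ell|t|)^j.$$
For $|t|\le t_0$, this is at most $(\Delta+1)|s|\sum_{j\ge1}(\Delta+2)^{-j}=|s|$.
\end{proof}

\begin{prop}\label{prop:f}
For $|t|<t_0$,
$$\lim_N\frac1n\log Z_N(t)=\tr_\Pi\log(1+tP).$$
The right-hand side is holomorphic on $\C\setminus(-\infty,-t_0]$.
\end{prop}

\begin{proof}
The last assertion holds because $0\le P\le(r\ell)^2\le 1/t_0$.

We have $Z_N(0)=1$ and $\deg Z_N\le rn$. By Lemma \ref{l:zerofree}, $Z_N(t)=\prod(1-t/\zeta)$, with at most $rn$ factors and $|\zeta|>t_0$ in each. So the $j$-th Taylor coefficient of $\frac1n\log Z_N(t)$ is at most $r\,t_0^{-j}/j$ in absolute value, uniformly in $N$.

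This coefficient depends only on the terms of $Z_N$ of degree at most $j$. When $\girth(N)>2j\ell$, Theorem \ref{thm:gram} and \eqref{eq:moments} show that it equals
$$\frac{(-1)^{j-1}}{jn}\tr(P_N^j)=\frac{(-1)^{j-1}}{j}\tr_\Pi(P^j).$$
The result follows by dominated convergence.
\end{proof}

This proves the first two assertions of Theorem \ref{thm:volume}, and shows that
\begin{equation}\label{eq:f1}
f_m(1)=\tr_\Pi\log(1+JJ^*).
\end{equation}

\begin{rem}
The analytic continuation can be made explicit. With $L=(r\ell)^2$,
$$f_m(1)=r\log(1+L)-\sum_{j\ge1}\frac{\tr_\Pi\bigl((L-P)^j\bigr)}{j\,(1+L)^j},$$
and the series converges geometrically. By the proof above, its $j$-th term is determined by the dimensions of Floer homology in $\Sym^k(F_N)$ for $k\le j$, for any single cover of girth greater than $2j\ell$.
\end{rem}

\subsection{Adding one sheet}

\begin{prop}\label{prop:ratio}
For $\girth(N)>2(R+\ell)+1$, the number $\kappa_N(B_R)$ is independent of $N$. It converges to $\tr_\Pi\log(1+P)$ as $R\to\infty$.
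\end{prop}

\begin{proof}
Set $T=1+P_N$ and $K=1+(r\ell)^2$, so that $1\le T\le K$. For $U\subset Q$, let $T_U$ be the principal submatrix of $T$ indexed by $U\times\{1,\dots,r\}$. It satisfies the same bounds. Define $\tilde\kappa_N(V)$ in the same way as $\kappa_N(V)$, with $\det T_W$ in place of $Z_N[W]$.

{\bf Step 1: Floer homology on a ball.} Under our assumption on the girth, the ball of radius $R+\ell$ in the Cayley graph is a tree. If $W\subset B_R$ and $s\subset W\times\{1,\dots,r\}$, then $\Gamma(s)$ lies in this tree. By Proposition \ref{prop:local}(3),
$$Z_N[W]=\sum_sG(s)=\det T_W.$$
Thus $\kappa_N(B_R)=\tilde\kappa_N(B_R)$. Moreover, $T_{B_R}$ coincides with the submatrix of $1+P$ indexed by the ball in $\Pi$, so it does not depend on $N$.

{\bf Step 2: The whole cover.} Order $Q$ uniformly at random, and let $W_q$ be the set of elements preceding $q$. Then
$$\log\det T=\sum_{q\in Q}\log\frac{\det T_{W_q\cup\{q\}}}{\det T_{W_q}}.$$
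Since $T$ commutes with left translations of $Q$, all the terms have the same expectation. Hence $\tilde\kappa_N(Q)=\frac1n\log\det T$, which tends to $\tr_\Pi\log(1+P)$ by \eqref{eq:detlimit}.

{\bf Step 3: Locality.} For $e\in U\subset Q$, let $C(U)$ be the $r\times r$ diagonal block of $T_U^{-1}$ at $e$. The Schur complement formula gives
$$\frac{\det T_U}{\det T_{U\setminus\{e\}}}=\frac1{\det C(U)},$$
and $K^{-1}\le C(U)\le1$.

Given $\epsilon>0$, choose a polynomial $p$ with $|p(x)-1/x|\le\epsilon$ on $[1,K]$. The block of $p(T_U)$ at $e$ depends only on $U\cap B_R$ when $R\ge2\ell\deg p$. For such $R$ we get $\|C(U)-C(U\cap B_R)\|\le2\epsilon$, and therefore
$$\bigl|\log\det C(U)-\log\det C(U\cap B_R)\bigr|\le2rK\epsilon.$$
A uniformly random order on $Q$ restricts to a uniformly random order on $B_R$. So $|\tilde\kappa_N(Q)-\tilde\kappa_N(B_R)|\le2rK\epsilon$, uniformly in $N$. Letting the girth tend to infinity and using Steps 1 and 2 completes the proof.
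\end{proof}

\section{The volume}\label{s:volume}

It remains to evaluate \eqref{eq:f1} for large $m$. We now write $J_m$ for the matrix $J$.

\begin{prop}\label{prop:vol}
$\displaystyle\lim_{m\to\infty}\frac1m\,\tr_\Pi\log(1+J_mJ_m^*)=\frac{\vol(M_\varphi)}{3\pi}$.
\end{prop}

\begin{proof}
{\bf Step 1: Reduction to the powers of one operator.} Let $\Phi_m=(\partial\varphi^m(x_i)/\partial x_j)$ and $E=(\partial w_i/\partial x_j)$. Since the $w_i$ form a basis of $\Pi$, the matrix $E$ is invertible over $\Z\Pi$. The chain rule for Fox derivatives gives
$$J_m=\varphi^m(E)\,\Phi_m,\qquad \Phi_{m+1}=\varphi(\Phi_m)\,\Phi_1.$$
Automorphisms of $\Pi$ preserve operator norms. So there is a constant $c\ge1$, independent of $m$, with
$$c^{-1}\Phi_m^*\Phi_m\le J_m^*J_m\le c\,\Phi_m^*\Phi_m.$$
The function $\tr_\Pi\log$ is monotone, and $\tr_\Pi\log(1+XX^*)=\tr_\Pi\log(1+X^*X)$ for every $X$. We may therefore replace $J_mJ_m^*$ by $\Phi_m^*\Phi_m$, at the cost of an error of at most $r\log c$.

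Write
$$\Lambda=\pi_1(M_\varphi)=\langle\Pi,\tau\mid\tau x\tau^{-1}=\varphi(x)\rangle,\qquad A=\tau^{-1}\Phi_1\in M_r(\Z\Lambda).$$
By induction $A^m=\tau^{-m}\Phi_m$, so $(A^m)^*A^m=\Phi_m^*\Phi_m$. Since $\tr_\Lambda$ restricts to $\tr_\Pi$, it suffices to compute the limit of $\frac1m\tr_\Lambda\log(1+(A^m)^*A^m)$.

{\bf Step 2: The Brown measure.} Let $\mu$ be the Brown measure of $A$, with total mass $r$ \cite{Br}. It is characterized by
$$\log{\det}_\Lambda(\lambda-A)=\int\log|\lambda-\zeta|\,d\mu(\zeta)\qquad(\lambda\in\C),$$
where $\det_\Lambda$ is the Fuglede--Kadison determinant.

We use the following theorem of Haagerup and Schultz \cite[Theorem 8.1]{HS}. For an element $A$ of a $\mathrm{II}_1$ factor, the operators $S_m=((A^m)^*A^m)^{1/2m}$ converge strongly to a positive operator, whose spectral distribution is the image of $\mu$ under $\zeta\mapsto|\zeta|$. It applies here after embedding $\Lambda$ in $\Lambda*\Z$, whose von Neumann algebra is a factor.

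The $S_m$ are bounded by $\|A\|$, and $\frac1{2m}\log(1+x^{2m})$ converges uniformly to $\log^+x$ on $[0,\infty)$. Hence
\begin{equation}\label{eq:HS}
\frac1m\,\tr_\Lambda\log\bigl(1+(A^m)^*A^m\bigr)\longrightarrow2\int\log^+|\zeta|\,d\mu(\zeta).
\end{equation}

For $\theta\in\R$, there is a trace-preserving automorphism of the von Neumann algebra of $\Lambda$ which fixes $\Pi$ and sends $\tau$ to $\mathrm{e}^{-i\theta}\tau$. It sends $A$ to $\mathrm{e}^{i\theta}A$, so $\mu$ is invariant under rotations. Jensen's formula now gives
\begin{equation}\label{eq:jensen}
\int\log^+|\zeta|\,d\mu(\zeta)=\int\log|1-\zeta|\,d\mu(\zeta)=\log{\det}_\Lambda(1-A).
\end{equation}

{\bf Step 3: $L^2$-torsion.} The manifold $M_\varphi$ is homotopy equivalent to the 2-complex with generators $x_1,\dots,x_r,\tau$ and relators $\tau x_i\tau^{-1}\varphi(x_i)^{-1}$. Deleting the column of $\tau$ from its Fox matrix leaves $\tau-\Phi_1=\tau(1-A)$. By \cite[Theorem 4.9]{Lu}, the $L^2$-torsion is therefore
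$$\rho^{(2)}(M_\varphi)=-\log{\det}_\Lambda(1-A).$$
The theorem of L\"uck and Schick \cite{LS} states that $\rho^{(2)}(M_\varphi)=-\vol(M_\varphi)/6\pi$. Together with \eqref{eq:HS} and \eqref{eq:jensen}, this proves the proposition.
\end{proof}

Theorem \ref{thm:volume} follows from Propositions \ref{prop:f} and \ref{prop:vol}, and Theorem \ref{thm:ratio} from Propositions \ref{prop:ratio} and \ref{prop:vol}.

Finally, Proposition \ref{prop:local}(1) gives, for every $N$,
$$Z_{m,N}(1)=\sum_sZ(s)\ge\sum_sG(s)^{1/2}\ge\Bigl(\sum_sG(s)\Bigr)^{1/2}=\det(1+P_N)^{1/2}.$$
By \eqref{eq:detlimit} and \eqref{eq:f1}, we obtain $\liminf_N\frac1n\log Z_{m,N}(1)\ge\frac12f_m(1)$. Dividing by $m$ and applying Proposition \ref{prop:vol} proves Theorem \ref{thm:lower}. \qed

\end{document}
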